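\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Universality of the roots of generalised Hermite polynomials]{Roots of Generalised Hermite Polynomials and the Universality of their Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masoero and Roffelsen showed that, for $n$ fixed and $m$ large, the roots of the generalised Hermite polynomial $H_{m,n}$ away from the edges lie near an explicit lattice. We prove that this law is universal and determine its accuracy. Consider the Wronskian of the orthogonal polynomials of degrees $m,\dots,m+n-1$ for any one-cut regular analytic potential; the Gaussian potential gives $H_{m,n}$. For all $n\le cm$, we show that the $mn$ roots are simple and attach each of them to a point of an explicit lattice. For $n\geq2$ the rescaled error in the bulk has exact order $(n/m)^2\log^2(m/n)$. The earlier bound was $m^{-4/3}$, for the Gaussian potential and fixed $n$. We also show that simplicity fails without a restriction on $n/m$ depending on the potential.
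\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the complex roots of Wronskians of consecutive orthogonal polynomials. The model case is the generalised Hermite polynomial
\[
H_{m,n}=\mathrm{const}\cdot\Wr(H_m,\dots,H_{m+n-1}).
\]
Its $mn$ roots are zeros and poles of rational solutions of Painlev\'e~IV \cite{NY}, and Clarkson \cite{C} found numerically that they form a deformed rectangle.

Masoero and Roffelsen \cite[Theorems 1.2 and 1.3]{MR1} explained this pattern for $n$ fixed and $E=2m+n$ large. They gave explicit points $\al_{j,k}$ such that, in the bulk, exactly one root lies within $O(E^{-5/6})$ of $E^{1/2}\al_{j,k}$. At rescaled distance $E^{\delta-1}$ from the edges, with $\delta>\frac13$, their radius is $O(E^{1/6-\delta})$. For $n=2$ the curves carrying the roots had been found by Felder, Hemery and Veselov \cite{FHV}, who asked how much of the picture survives for other orthogonal polynomials.

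Later work \cite{B,BM,MR2} treats $m$ and $n$ of comparable size, where the lattice involves elliptic integrals. In particular, \cite{MR2} obtains the error $O(E^{-3/2})$ for a fixed ratio $m/n$, in the interior of the region filled by the roots. All these results are for the Gaussian weight. For general weights, Karlin and Szeg\H{o} \cite{KS} counted the real roots, and the size of the Wronskian on the real axis has been studied for fixed $n$ in random matrix theory \cite{BWW,BH,EM}. We know of no earlier theorem locating the non-real roots.

We improve the theorems of \cite{MR1} in four respects. The Gaussian potential is replaced by any one-cut regular one, $n$ may be as large as $cm$, every root is included, and the error is optimal.

\subsection{Potentials and Wronskians}
We call a real analytic function $V$ on $\R$ \emph{admissible} if $V(x)/\log|x|\to+\infty$ as $|x|\to\infty$ and there is a probability density
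\[
\varrho(x)=h(x)\sqrt{1-x^2}\quad\text{on }[-1,1],\qquad h\text{ analytic and positive on }[-1,1],
\]
such that $V(x)-2\int\log|x-s|\varrho(s)\,ds$ equals a constant $\ell$ on $[-1,1]$ and exceeds $\ell$ on the rest of $\R$. This is the usual one-cut regular class, with the support normalised.

For $m,n\ge1$ put $E=2m+n$ and $N=E/2$. Let $p_k$ be the orthonormal polynomials for the weight $e^{-NV}$ on $\R$, and let
\[
W_{m,n}=\Wr(p_m,\dots,p_{m+n-1}).
\]
This polynomial has degree $mn$. Up to a constant, it is the $n$-th moment of the characteristic polynomial in the $m\times m$ unitary ensemble with weight $e^{-NV}$ \cite{BH}.

\subsection{The Gaussian case}
For $V=2x^2$ we have $h=2/\pi$, and $W_{m,n}(x)$ is a multiple of $H_{m,n}(E^{1/2}x)$. By \cite[Theorem 2.2]{MR1}, each root $\al$ then comes with an anharmonic oscillator, which in our variables is
\begin{equation}\label{osc}
\phi''=\Big(E^2(x^2-1)-\frac{E\beta}{x-\al}+\frac{n^2-1}{4(x-\al)^2}\Big)\phi .
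\end{equation}
We call $\beta$ the accessory parameter of $\al$. Lemma \ref{lem:gauss} below recovers this equation.

\subsection{Outline and main results}
In Section \ref{sec:crit} we attach a meromorphic function to each root and count its critical points. This proves that the roots are simple. In Section \ref{sec:transport} we show that a change of potential only composes this function with a conformal map. In Section \ref{sec:asym} we factorise the Gaussian Wronskian, with one factor for each row of roots, and complete the proofs.

Constants depend only on $V$ unless stated otherwise. Let $J_n=\{-n+1,-n+3,\dots,n-1\}$. For $j\in J_n$ and $-1<x<1$ put
\[
F_{n,j}=\frac{\Gamma(\frac{1+n+j}2)}{\Gamma(\frac{1+n-j}2)},\qquad
\Lambda(x)=2\pi E\varrho(x)(1-x^2),\qquad
y_j(x)=\frac{j\log\Lambda(x)-\log F_{n,j}}{\pi E\varrho(x)} .
\]

\begin{Def}
For $j\in J_n$ and $2k\in J_m$, define $x_k\in(-1,1)$ and $\al_{j,k}\in\C$ by
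\[
\int_{-1}^{x_k}\varrho=\frac12+\frac{2k}E,\qquad \al_{j,k}=x_k+iy_j(x_k).
\]
\end{Def}

For $V=2x^2$ these are the points of \cite[Definition 1.1]{MR1}.

\begin{thm}\label{thm:main}
For every admissible $V$ there are $c,C>0$ such that the following holds whenever $1\le n\le cm$. The $mn$ roots of $W_{m,n}$ are simple, and they can be labelled $z_{j,k}$, with $j\in J_n$ and $2k\in J_m$, so that
\begin{equation}\label{main}
\Big|z_{j,k}-\al_{j,k}+\frac{(\varrho y_j^2)'(x_k)}{2\varrho(x_k)}\Big|\le\frac{Cn^2}{E^2(1-x_k^2)^2}\qquad\text{for all }j,k.
\end{equation}
\end{thm}

The correction term in \eqref{main} determines the accuracy of the lattice.

\begin{cor}\label{cor:sharp}
Let $\delta_{m,n}=(n/E)^2\log^2(E/n)$. For $n\le cm$ and all $j,k$,
\begin{equation}\label{upper}
|z_{j,k}-\al_{j,k}|\le C\delta_{m,n}(1-x_k^2)^{-2}.
\end{equation}
As $n/m\to0$, uniformly for $x_k$ in a compact subset of $(-1,1)$,
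\begin{equation}\label{exact}
z_{j,k}-\al_{j,k}=\frac{\varrho'(x_k)}{2\pi^2\varrho(x_k)^3}\,\frac{j^2}{E^2}\log^2\frac En+o(\delta_{m,n}).
\end{equation}
There is $c'>0$ such that, for $2\le n\le c'm$, no labelling of the roots satisfies \eqref{upper} with $c'$ in place of $C$.
\end{cor}

Our second theorem compares the roots directly with the Gaussian ones and loses nothing at the edges. Let $T$ be the increasing map of $[-1,1]$ that carries the semicircle law to $\varrho$. It extends conformally to a neighbourhood of $[-1,1]$. The function
\[
L(x)=\log\frac{1-T(x)^2}{(1-x^2)T'(x)}
\]
is holomorphic near $[-1,1]$ and vanishes at $\pm1$.

\begin{thm}\label{thm:transport}
For $n\le cm$ there is a bijection $\al\mapsto z$ from the roots of $H_{m,n}(E^{1/2}x)$ to the roots of $W_{m,n}$ such that, uniformly over all roots,
\[
z=T(\al)+\frac{\beta}{2E}\,\frac{T'(\al)L(\al)}{1-\al^2}+O\Big(\frac{n^2}{E^2}\Big),\qquad \beta=O(n).
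\]
\end{thm}

The roots of $H_{m,n}$ are simple for all $m,n$ \cite{NY}. This is not universal, and the constant $c$ in Theorem \ref{thm:main} has to depend on $V$.

\begin{pro}\label{pro:multiple}
If $m$ is odd and $4$ divides $n$, there is an admissible $V$ for which $W_{m,n}$ has a multiple root.
\end{pro}

\begin{rem}
For $H_{m,n}$ with $n$ fixed, \eqref{upper} replaces the radii $E^{-5/6}$ and $E^{1/6-\delta}$ of \cite{MR1} by $E^{-3/2}\log^2E$ and $E^{1/2-2\delta}\log^2E$. These are much smaller than the local spacing, so each disc still contains exactly one root. The earlier radii, which \cite{MR1} describes as optimal on numerical grounds, are therefore not optimal. For growing $n$, \eqref{exact} shows that the error in the bulk is small compared with the spacing $1/E$ exactly when $n=o(\sqrt m/\log m)$.
\end{rem}

\begin{rem}
The description of a root by a function with one critical point, and the Whittaker model near that point, come from \cite{MR1}. The use of $T$ to prove universality is due to Shcherbina \cite{S} and to Bekerman, Figalli and Guionnet \cite{BFG}, for random eigenvalues; the latter also interpolate between potentials as we do. The estimate \eqref{CK} below is a discrete form of the weighted-norm proof of the Cauchy--Kovalevskaya theorem \cite{Ni}.
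\end{rem}

\section{Roots and functions with a single critical point}\label{sec:crit}

In this section and the next, $o(\cdot)$ refers to the limit $n/m\to0$, which forces $N\to\infty$. All estimates are uniform in the root considered and in the parameter $\tau$ below. Constants may also depend on fixed radii and compact sets.

\subsection{A path of weights}
Put $V_\tau=(1-\tau)2x^2+\tau V$ for $0\le\tau\le1$. This potential is admissible, and $\varrho_\tau$, $h_\tau$, $\ell_\tau$ are the corresponding convex combinations. We usually omit $\tau$, and write a dot for $\partial_\tau$. Let $g(x)=\int\log(x-s)\varrho(s)\,ds$ and $U=V-2g-\ell$. Then
\begin{equation}\label{U}
U(x\pm i0)=\mp2\pi i\int_x^1\varrho\quad\text{on }[-1,1],\qquad U'=2\pi h\sqrt{x^2-1}\quad\text{near }[-1,1].
\end{equation}
The function $e^{NU}$ is single valued because $2N$ is an integer.

Let $\varphi=x+\sqrt{x^2-1}$, with $|\varphi|\ge1$, and let $D_r$ be the filled ellipse $|\varphi|<e^r$. Fix $r_0\le1$ such that all $V_\tau$ and $h_\tau$ are holomorphic, with $\Re h_\tau>0$, near $\overline{D_{r_0}}$. Choose $x_*\ge2$ with $\min(V_0,V_1)\ge2\Re g_\tau+\ell_\tau+\log|x|$ for all $\tau$ and all real $|x|\ge x_*$. We use the weights
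\[
w_\tau=e^{-NV_\tau}\ \text{ on }[-x_*,x_*],\qquad w_\tau=(1-\tau)e^{-NV_0}+\tau e^{-NV_1}\ \text{ elsewhere}.
\]
Their moments are smooth in $\tau\in[0,1]$.

Call a polynomial $f$, depending on $m,n,\tau$, \emph{tame} if $|f|\le e^{o(N)}|\varphi|^ne^{N(\Re g+\ell/2)}$ on $\C$. Since $\Re U>0$ on $\R\setminus[-1,1]$, tame polynomials satisfy
\begin{equation}\label{tail}
\int_{\R\setminus D_r}|f_1f_2|\,(w+|\dot w|)=O(e^{-cN})\qquad\text{for each fixed }r>0.
\end{equation}

Every $f$ of degree less than $m+n$ with $\int|f|^2w=1$ is tame. Indeed, let $M$ be the maximum of $|f|e^{-NV/2}$ on $[-1,1]$. The maximum principle gives $|f|\le M|\varphi|^ne^{N(\Re g+\ell/2)}$. Hence $|fe^{-NV/2}|\le CM$ within distance $N^{-2}$ of $[-1,1]$, and the derivative of this function on $[-1,1]$ is at most $CMN^2$. The normalisation then forces $M\le CN$.

Let $Q=e^{N\ell/2}\prod_{l=1}^m(x-s_l)$, where $\int_{-1}^{s_l}\varrho=l/m$. Locally uniformly off $[-1,1]$,
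\begin{equation}\label{Q}
|Q|=e^{N(\Re g+\ell/2)+o(N)},\qquad Q'/Q=Ng'+o(N).
\end{equation}
The polynomial $Q$ is also tame. On $[-1,1]$ this follows from $|Q(x)|\le|Q(x+i\epsilon)|$ and the continuity of $\Re g$, and elsewhere from the maximum principle.

\subsection{Counting critical points}
Let $\mathcal P$ be the space of polynomials of degree less than $m+n$ that are $w$-orthogonal to all polynomials of degree less than $m$. A point $z$ is a root of the Wronskian of $\mathcal P$ exactly when some non-zero $f\in\mathcal P$ has the form $f=(x-z)^nP$. For such an $f$, normalised by $\int|f|^2w=1$, put
\[
\hat f(x)=\int_\R\frac{f(s)w(s)}{x-s}\,ds,\qquad \F=e^{NV}\frac{\hat f}f,\qquad Z=f\hat f'-f'\hat f+NV'f\hat f .
\]
The restrictions of $\F$ to the upper and lower half-planes extend to meromorphic functions $\F^\pm$ near $\overline{D_{r_0}}$, with $\F^-=\F^++2\pi i$. Hence $Z=e^{-NV}f^2\F'$ has no jump and is holomorphic there. So is $G=Z/(x-z)^{n-1}$.

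\begin{pro}\label{pro:crit}
Fix $0<r<r_0/4$ and let $\mathcal A=D_{r_0}\setminus\overline{D_r}$. If $n/m$ is small enough, the following hold.
\begin{enumerate}
\item[(i)] We have $z\in D_r$ and $\deg f=m+n-1$, and $G$ has no zeros in $D_{r_0}$.
\item[(ii)] There is a number $\kappa$ with $|\kappa|=e^{o(N)}$ such that, locally uniformly,
\[
G=2\pi N\kappa h\,(1+o(1))\ \text{ in }D_{r_0},\qquad (x-z)P\hat f=\frac{\kappa(1+o(1))}{\sqrt{x^2-1}}\ \text{ in }\mathcal A .
\]
\item[(iii)] There is a function $\omega$, holomorphic outside $\overline{D_r}$ and at infinity, such that $\omega'=o(N)$ and $\F=\exp(NU+\omega+O(e^{-cN}))$ on compact subsets of $\mathcal A$. In a fixed neighbourhood of each real point of $\mathcal A$, this holds for both $\F^+$ and $\F^-$.
\end{enumerate}
\end{pro}

The proof needs a contour on which certain logarithmic derivatives are small. We find it with the following known result.

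\begin{lem}[\cite{NTV,T1,T2}]\label{lem:tolsa}
There are absolute constants $c,C>0$ with this property. Every continuum $K\subset\C$ carries a positive measure $\sigma$ with $\sigma(K)\ge c\operatorname{diam}K$, which gives mass at most $s$ to each disc of radius $s$, and satisfies
\[
\sigma\Big\{\zeta:\Big|\sum_{l=1}^M\frac{\pm1}{\zeta-\zeta_l}\Big|>\lambda\Big\}\le\frac{CM}\lambda
\]
for all points $\zeta_l$, all signs and all $\lambda>0$.
\end{lem}

Indeed, the analytic capacity of a continuum is at least a quarter of its diameter. By Tolsa's theorem \cite[Theorem 1.1]{T2} and \cite{T1}, this capacity is comparable to the largest mass of a measure on $K$ with linear growth whose Cauchy operator has $L^2$ norm at most one. Such an operator maps finite measures to weak $L^1$ \cite{NTV,T1}.

\begin{proof}[Proof of Proposition \ref{pro:crit}]
Let $I=\R\cap\overline{D_{r/4}}$. By orthogonality, $Q\hat f=\int Qfw\,(x-s)^{-1}ds$. Write this as $B+B_1$, where $B$ is the integral over $I$, and put $A=f/Q$. The functions $A$ and $B$ are holomorphic off $I$ and at most $e^{o(N)}$ on compact sets. At infinity, $A=O(x^{n-1})$ and $B=O(x^{-1})$.

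By \eqref{tail}, $B_1$ and $B_1'$ are $O(e^{-cN})$ on compact subsets of $\overline{D_{r_0}}\setminus I$. This includes their continuations a fixed distance across $\R$, because there $Qfe^{-NV}$ is holomorphic and exponentially small, so the path can be deformed. With \eqref{Q} we obtain, on these compact sets,
\begin{equation}\label{Z}
Z=AB\Big(NU'+\frac{B'}B-\frac{A'}A+o(N)\Big)+O(e^{-cN}).
\end{equation}

\emph{The zeros of $A$ and $B$.} With $f^*(x)=\overline{f(\bar x)}$,
\[
\frac1{2\pi i}\oint_{\partial D_{r/2}}\frac{f^*}Q(B+B_1)\,dx=\int_{\R\cap D_{r/2}}|f|^2w=1-o(1).
\]
So the maxima of $|A|$ and $|B|$ on $\partial D_{r/2}$ are both at least $e^{-o(N)}$. In the coordinate $\zeta=1/\varphi$, the functions $\zeta^{n-1}A$ and $B/\zeta$ are holomorphic in $|\zeta|<e^{-r/4}$. By Jensen's formula, each has $o(N)$ zeros $\zeta_l$ in $|\zeta|\le e^{-r/3}$. After these are divided out, Harnack's inequality shows that each function has the form
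\begin{equation}\label{prod}
e^{u(\zeta)}\prod_l(\zeta-\zeta_l),\qquad \Re u=o(N),\quad u'=o(N)\quad\text{on }|\zeta|\le e^{-r/2}.
\end{equation}

\emph{The contour.} Let $2\epsilon$ be the minimum of $|U_\tau'|$ over all $\tau$ and the closed annulus $\overline{D_r}\setminus D_{r/2}$. Consider the compact subset of this annulus where
\[
|A'/A-B'/B|\ge\epsilon N\qquad\text{or}\qquad|AB|\le e^{-\epsilon'N}.
\]
Here $\epsilon'>0$ is fixed and smaller than the exponent $c$ in \eqref{Z}. Suppose that this set contains a continuum meeting both boundary ellipses, and apply Lemma \ref{lem:tolsa} to its image in the $\zeta$-plane. By \eqref{prod}, the first inequality holds on a set of $\sigma$-measure $o(1)$. So does the second, by Chebyshev's inequality, since linear growth gives $\int|\log|\zeta-\zeta_l||\,d\sigma\le C$. This contradicts the lower bound on the mass of $\sigma$.

There is therefore a Jordan curve $\Gamma$ in the open annulus that surrounds $[-1,1]$ and avoids this set. On $\Gamma$, \eqref{Z} gives $|Z-NU'AB|<|NU'AB|$.

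\emph{The count.} Let $\nu$ be the number of zeros of $x^{2-n}AB$ outside $\Gamma$, including infinity. The winding number of $AB$ along $\Gamma$ is $n-2-\nu$, and that of $U'$ is $1$. Thus $Z$ has exactly $n-1-\nu$ zeros inside $\Gamma$.

The point $z$ is not on $\Gamma$, where $A\neq0$. If it were outside, then $\nu\ge n$, which is impossible. So $z$ is inside, and it already accounts for $n-1$ zeros of $Z$. Hence $\nu=0$, and in particular $\deg f=m+n-1$.

Now every $\zeta_l$ has modulus greater than $e^{-r}$. By \eqref{prod}, $\log|A|$, $\log|B|$, $A'/A$ and $B'/B$ are $o(N)$ on compact sets outside $\overline{D_r}$. So $Z=NU'AB(1+o(1))$ on compact subsets of $\overline{D_{r_0}}\setminus\overline{D_r}$. The winding number of $Z$ along $\partial D_{r_0}$ is thus $n-1$, which proves (i).

The last estimate can be written as
\[
\frac G{2\pi Nh}=\frac{\sqrt{x^2-1}\,AB}{(x-z)^{n-1}}\,(1+o(1)).
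\]
The left side is holomorphic and non-zero in $D_{r_0}$. The fraction on the right is holomorphic and non-zero outside $\overline{D_r}$, and its value $\kappa$ at infinity has modulus $e^{o(N)}$. Cauchy's formula, applied to their logarithms, shows that both equal $\kappa(1+o(1))$. Since $f\hat f=A(B+B_1)$, this gives (ii). Finally, (iii) holds with $\omega=\log\big(Be^{N(2g+\ell)}/(AQ^2)\big)$.
\end{proof}

\subsection{Simple and multiple roots}
Consider the symmetric matrix
\[
\mathsf H(z)=\Big(\int s^{a+b}(s-z)^nw(s)\,ds\Big)_{0\le a,b<m}.
\]
Its kernel consists of the polynomials $P$ with $(x-z)^nP\in\mathcal P$. So $\det\mathsf H$ has the same set of roots as the Wronskian, and it also has degree $mn$.

\begin{cor}\label{cor:simple}
If $n/m$ is small, then for every $\tau$ the roots are simple and lie at distance $o(1)$ from $[-1,1]$. Each root, and its polynomial $f$ with a suitable normalisation, depends smoothly on $\tau\in[0,1]$.
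\end{cor}

\begin{proof}
By Proposition \ref{pro:crit}(i), $G(z)=-nP(z)\hat f(z)\ne0$ for every non-zero $P$ in the kernel. So the kernel is one-dimensional, and the adjugate of $\mathsf H(z)$ is a non-zero multiple of $PP^{\mathsf T}$. The derivative of $\det\mathsf H$ at $z$ is then a non-zero multiple of
\[
\int P^2(s-z)^{n-1}w\,ds=-P(z)\hat f(z)\neq0 .
\]
Thus there are $mn$ distinct roots. Smoothness follows from the implicit function theorem. The distance is $o(1)$ because $r$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:multiple}]
For $b>0$ let $V=a_bx^2+N^{-1}\log(x^2+b^2)$, where $a_b=2-\frac2N\big(1-b/\sqrt{1+b^2}\big)$. The standard formula $h(x)=\frac1{2\pi^2}\int_{-1}^1\frac{V'(x)-V'(s)}{x-s}\frac{ds}{\sqrt{1-s^2}}$ gives
\[
h(x)=\frac{a_b}\pi+\frac{b}{\pi N\sqrt{1+b^2}\,(x^2+b^2)}.
\]
This is positive on $\R$ and yields total mass one, so $V$ is admissible.

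As $b\to\infty$, a multiple of the weight tends to a Gaussian. By \cite{KS} and the symmetry $H_{m,n}(ix)=\mathrm{const}\cdot H_{n,m}(x)$ \cite{NY}, the polynomial $H_{m,n}$ has $n$ roots on the imaginary axis for odd $m$ and none for even $m$. The root set is symmetric about that axis, so a simple root cannot leave it as $b$ varies. It therefore suffices to show that there are no roots on the axis for small $b$.

As $b\to0$, the zeroth moment $\mu_0$ tends to infinity. The first moment vanishes, and the $k$-th moment, for $k\ge2$, tends to the $(k-2)$-th moment of a Gaussian. Since $\mu_0$ occurs only in the first entry of $\mathsf H$,
\[
\det\mathsf H(z)=\mu_0z^nP_1(z)+P_2(z),
\]
where $P_1,P_2$ are even real polynomials whose coefficients converge, and $\deg P_2\le mn$. Both limits are positive at $0$, being Gram determinants there. The limit of $P_1$ is a rescaled $H_{m-1,n}$, so $P_1(iy)\ge c(1+|y|)^{(m-1)n}$ for real $y$ and small $b$. As $(iy)^n=y^n\geq0$, the determinant is positive on the whole imaginary axis for small $b$.
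\end{proof}

\section{Conformal transport of Nevanlinna functions}\label{sec:transport}

At $\tau=0$, the function $\F^+$ is a ratio of two solutions of \eqref{osc}, that is, one of the Nevanlinna functions of \cite[Section 3]{MR1}. We show that near $[-1,1]$ every $\F^+_\tau$ is a conformal copy of it, and then compute the conformal map.

\subsection{The Gaussian function}
Put
\[
K(x,\al)=\int_x^\infty\frac{ds}{(s-\al)\sqrt{s^2-1}},
\]
with the path outside $\overline{D_r}$. We write $\mathcal S$ for the Schwarzian derivative.

\begin{lem}\label{lem:gauss}
Let $\tau=0$ and let $\al$ be a root. Then $-\frac12\mathcal S(\F)$ is the potential in \eqref{osc}, with $\beta=O(n)$. On compact subsets of $\mathcal A$,
\[
\omega_0=\beta K(\cdot,\al)+\mathrm{const}+O(n^2/E).
\]
\end{lem}

\begin{proof}
Here $Z$ is entire and $O(x^{n-1})$, so $G$ is a non-zero constant. Thus $\phi=(\F')^{-1/2}$ is a multiple of $(x-\al)^{(n+1)/2}Pe^{-Ex^2/2}$, with $\deg P=m-1$. The function $\phi''/\phi=-\frac12\mathcal S(\F)$ is rational, and its only possible finite pole is $\al$. Expanding it at $\al$ and at infinity gives the form \eqref{osc}.

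The second solution $\F\phi$ equals $(x-\al)^{(1-n)/2}\sum_{k\ge0}\gamma_kE^k(x-\al)^k$, with $\gamma_0\ne0$. For $0\le k<n$,
\[
\beta\gamma_k=(k+1)(n-1-k)\gamma_{k+1}+(\al^2-1)\gamma_{k-1}+2\al E^{-1}\gamma_{k-2}+E^{-2}\gamma_{k-3}.
\]
Choosing $k<n$ to maximise $n^k|\gamma_k|$ gives $\beta=O(n)$.

Let $\Theta=\log\F$. By Proposition \ref{pro:crit}(iii), $\Theta'=2E\sqrt{x^2-1}+\omega_0'+O(e^{-cN})$ with $\omega_0'=o(N)$, so $\mathcal S(\Theta)=O(1)$. Since $\mathcal S(\F)=\mathcal S(\Theta)-\frac12\Theta'^2$, we get
\[
\tfrac14\Theta'^2=E^2(x^2-1)-\frac{E\beta}{x-\al}+O(n^2).
\]
Taking the square root and integrating proves the last claim.
\end{proof}

\subsection{An exact conformal equivalence}
By \eqref{U} and $\int\dot\varrho=0$, the function $\dot U/\sqrt{x^2-1}$ is holomorphic in $D_{r_0}$. So is the vector field $-\dot U/U'$, which is real on the real axis and vanishes at $\pm1$. Its flow $T_\tau$ is conformal near $[-1,1]$ and satisfies $U_\tau\circ T_\tau=U_0$. By \eqref{U}, $T_1=T$.

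Following the roots from $\tau=0$ to $\tau=1$ defines a bijection $\al\mapsto z$, by Corollary \ref{cor:simple}.

\begin{pro}\label{pro:flow}
There is $r_1>0$ such that, for small $n/m$, each root $\al$ has a conformal map $\Xi=T+o(1)$ on $D_{r_1}$ with $\Xi(\al)=z$ and $\F_1^\pm\circ\Xi=\F_0^\pm$.
\end{pro}

\begin{proof}
We have $\dot f=(x-z)^{n-1}P_1$ with $\deg P_1\le m$. Hence $\partial_\tau\F=e^{NV}(x-z)^{n-1}G_1/f^2$, where
\[
G_1=N\dot V(x-z)P\hat f+(x-z)P\,\partial_\tau\hat f-P_1\hat f .
\]
The function $G_1$ is holomorphic in $D_{r_0}$, because $\F^+-\F^-$ does not depend on $\tau$. So $v=-G_1/G$ is holomorphic there, and
\[
\partial_\tau\F^\pm+v\,\partial_x\F^\pm=0,\qquad v(z)=\dot z .
\]

Both $fw$ and $\partial_\tau(fw)$ annihilate the polynomials of degree less than $m$. A polynomial factor of degree at most $m$ can therefore be moved inside their Cauchy integrals. Since $(x-z)P\dot f=P_1f$, the terms with $\dot f$ cancel:
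\[
G_1=N\dot V(x-z)P\hat f+\int_\R\frac{f(s)^2(s-z)^{1-n}\dot w(s)}{x-s}\,ds .
\]
Apply Cauchy's formula on $\partial D_{r_0/2}$ at a point $x\in D_{r_0/3}$. In the last integral only $s\notin D_{r_0/2}$ contributes, and this contribution is $O(e^{-cN})$ by \eqref{tail}. By Proposition \ref{pro:crit}(ii),
\[
\frac{G_1(x)}{N\kappa}=\frac1{2\pi i}\oint\frac{\dot V(s)\,ds}{(s-x)\sqrt{s^2-1}}+o(1)=\frac{\dot U(x)}{\sqrt{x^2-1}}+o(1).
\]
The second equality holds because $\dot U-\dot V$ is holomorphic off $[-1,1]$ and bounded at infinity.

Thus $v=-\dot U/U'+o(1)$ on $D_{r_0/3}$. By Gronwall's inequality, the flow of $v$ exists up to time one on a fixed $D_{r_1}$ and equals $T_\tau+o(1)$. Its time-one map is $\Xi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:transport}}
Put $u(y)=\Xi(T^{-1}y)-y$. This function is holomorphic and $o(1)$ near $[-1,1]$. We work on a fixed thin elliptic annulus in the $y$-plane, shrinking it as needed, and take $r$ so small that Proposition \ref{pro:crit}(iii) applies there and on its preimage under $T$.

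Insert that estimate into $\F_1^\pm\circ\Xi=\F^\pm_0$ and use $U_1\circ T=U_0$. After adding constants to $\omega_0$ and $\omega_1$, we have $\omega_0=\beta K(\cdot,\al)+O(n^2/E)$ and
\begin{equation}\label{weld}
2\pi Nh\,u\,(1+\theta)=\frac{\omega_0\circ T^{-1}-\omega_1}{\sqrt{y^2-1}}+O(e^{-cN}),\qquad|\theta|\le C\Big(|u|+\frac{\sup|\omega_1'|}N\Big)=o(1).
\end{equation}

On an ellipse in the annulus, the Cauchy projection onto functions holomorphic inside is bounded in $L^2$. It fixes $hu$ and annihilates $\omega_1/\sqrt{y^2-1}$. Hence $N\|u\|_2\le Cn+o(N)\|u\|_2$, and $u=O(n/N)$ on compact sets inside the ellipse. Now \eqref{weld} gives $\omega_1=O(n)$, so $\theta=O(n/N)$. Projecting again and evaluating at $b=T(\al)$, we find
\begin{equation}\label{uI}
2\pi Nh(b)u(b)=\beta\,\mathcal I(\al)+O\Big(\frac{n^2}N\Big),\qquad
\mathcal I(\al)=\frac1{2\pi i}\oint\frac{K(T^{-1}s,\al)\,ds}{(s-b)\sqrt{s^2-1}} .
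\end{equation}

The function $\mathcal I$ is holomorphic near $[-1,1]$, so it suffices to compute it for $\al=\cos t$ with $0<t<\pi$. In that case
\[
i\sin t\,K(x,\al)+it=k(x,\al):=\log\frac{\varphi(x)e^{it}-1}{\varphi(x)-e^{it}},\qquad 0<\Im k<\pi .
\]
On both sides of $[-1,1]$, $\Im k$ equals $\pi$ to the right of $\al$ and $0$ to the left. The real parts on the two sides are opposite. On the upper side, $|e^k|\sim2(1-\al^2)/|x-\al|$ as $x\to\al$.

It follows that $D(s)=k(T^{-1}s,\al)-k(s,b)$ is bounded near $[-1,1]$, has opposite boundary values on the two sides, and satisfies $D(b+i0)=-L(\al)$. So $D(s)/\sqrt{s^2-1}$ is holomorphic near $[-1,1]$. In $\mathcal I$ we may replace $K(T^{-1}s,\al)$ by $D(s)/(i\sin t)$, since the difference is holomorphic outside the contour and bounded at infinity. The residue at $b$ gives
\[
\mathcal I(\al)=\frac{L(\al)}{\sqrt{1-\al^2}\sqrt{1-b^2}} .
\]
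Finally, $z=b+u(b)$ and $\varrho(b)T'(\al)=\frac2\pi\sqrt{1-\al^2}$. So \eqref{uI} is the stated formula. \qed

\section{Asymptotic analysis of the roots}\label{sec:asym}

The proof of Theorem \ref{thm:main} has three parts.
\begin{enumerate}
\item Section \ref{sub:fact} factorises the Wronskian of a general sum of two analytic waves, with bounds uniform in $n$.
\item Section \ref{sub:herm} applies this to Hermite functions, on scales that shrink towards the edges.
\item Section \ref{sub:match} labels the Gaussian roots and transports them to the potential $V$.
\end{enumerate}
For $j\in J_n$ we write $p=(n-1+j)/2$ and $q=(n-1-j)/2$, so that $F_{n,j}=p!/q!$.

\subsection{Factorisation of a Wronskian of two waves}\label{sub:fact}
Let $0<\eta\le1$, and let $S^\pm(t,x,\hbar)$ be holomorphic and bounded by $M$ on the unit polydisc. Put
\[
\psi_l^\pm(x)=\exp\big(\hbar^{-1}S^\pm(t_l,x,\hbar)\big),\qquad t_l=\big(l-\tfrac{n-1}2\big)\eta\hbar,\qquad0\le l<n,
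\]
and define functions of $x$ by
\[
\sigma_\pm=\partial_tS^\pm(0,x,0),\quad \Delta=\frac2\eta\sinh\frac{\eta(\sigma_+-\sigma_-)}2,\quad (S^+-S^-)(0,x,\hbar)=\Omega+\hbar\Omega_1+O(\hbar^2).
\]

\begin{pro}\label{pro:fact}
There are $r,c,C>0$, depending only on $M$, such that the following hold for $|z|<r$ and $0<|\hbar|<c/n$.
\begin{enumerate}
\item[(i)] If $|\sigma_-'(0)|\ge1/M$, then $\Wr(\psi_l^-)(z)\ne0$.
\item[(ii)] If $\sigma_\pm'(0)$, $\Delta(0)$ and $\Omega'(0)$ all have modulus at least $1/M$, then for every $s\in\C$
\begin{gather}
\Wr(\psi_l^+-s\psi_l^-)(z)=\Wr(\psi_l^-)(z)\prod_{j\in J_n}\big(s_j(z)-s\big),\label{fact}\\
s_j=F_{n,j}\frac{(\sigma_+')^p}{(\sigma_-')^q}\Big(\frac\hbar{\Omega'\Delta}\Big)^j\exp\Big(\frac\Omega\hbar+\Omega_1+R_j\Big).\label{sj}
\end{gather}
Here $R_j(z,\hbar)$ is holomorphic, also at $\hbar=0$, and $|R_j|\le Cn^2|\hbar|$.
\item[(iii)] In case (ii), for each $j$ and $z$ there are non-zero combinations $f^\pm=\sum c_l\psi_l^\pm$, with the same coefficients, such that $f^+-s_j(z)f^-=O((x-z)^n)$. The residue of $-\frac12\mathcal S(f^+/f^-)$ at $z$ is $j\Omega'(z)/(2\hbar)+O(n^2)$.
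\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1: combinations with prescribed zeros.} Let $X=X^+\sqcup X^-$ consist of two copies of the disc $|x|<4r$; for (i) use only $X^-$. Let $\mathcal H$ be the Banach space of bounded holomorphic functions on $X$. We regard each of the pairs $S^\pm$, $\psi_l^\pm$, $\sigma_\pm$ as one function $S$, $\psi_l$, $\sigma$ on $X$.

For $u\in X$ with $|u|<2r$, let $b_u$ equal $x-u$ on the copy containing $u$ and $1$ on the other. Put
\[
\mathcal L_u(\gamma)=\log\frac{e^{\eta\gamma}-e^{\eta\gamma(u)}}{\eta\,b_u},\qquad\gamma\in\mathcal H,\quad\|\gamma-\sigma\|<2r^2 .
\]
On each copy, the maximum principle shows that the quotient is within $O(r)$ of a constant whose modulus is bounded above and below in terms of $M$. For small $r$, the map $\mathcal L_u(\gamma)\in\mathcal H$ is therefore bounded and holomorphic in $(u,\gamma)$. Its derivative in $\gamma$ is bounded by a constant $C_1$ when $\|\gamma-\sigma\|\le r^2$.

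Let $\nabla S(t)=\int_0^1\partial_tS(t+s\eta\hbar)\,ds$ be the difference quotient with step $\eta\hbar$. Given points $u_1,\dots,u_{n-1}$ as above, define $\mathcal H$-valued functions of $t$ by
\[
S_0=S,\qquad\gamma_k=\nabla S_k,\qquad g_k=\mathcal L_{u_{k+1}}(\gamma_k),\qquad S_{k+1}=S_k+\hbar g_k .
\]
These are Darboux transformations in $t$:
\begin{equation}\label{darboux}
\eta\,b_{u_{k+1}}e^{S_{k+1}(t)/\hbar}=e^{S_k(t+\eta\hbar)/\hbar}-e^{\eta\gamma_k(t,u_{k+1})}e^{S_k(t)/\hbar}.
\end{equation}

We show that the recursion can be carried out $n-1$ times. Choose $\rho\le\frac14$ and $C_2$ so that $\|\gamma_0-\sigma\|\le r^2/2$ and $\|\partial_t\gamma_0\|\le C_2/2$ for $|t|,|\hbar|<\rho$. Put $C_3=\max(1,12C_1,4C_1C_2/r^2)$ and $\rho_k=\rho-2C_3k|\hbar|$. Take $c$ so small that $\rho_n\ge\rho/2>n|\hbar|$. We claim that
\begin{equation}\label{CK}
\|\gamma_k(t)-\sigma\|\le r^2,\qquad\|\partial_t\gamma_k(t)\|\le C_2(\rho_k-|t|)^{-1/2}\qquad\text{for }|t|<\rho_k .
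\end{equation}
Suppose this holds for the indices $l<k$. The chain rule and Cauchy's estimate give
\[
\|\partial_tg_l\|\le C_1C_2(\rho_l-|t|)^{-1/2},\qquad\|\partial_t^2g_l\|\le3C_1C_2(\rho_l-|t|)^{-3/2}.
\]
We have $\gamma_k=\gamma_0+\hbar\sum_{l<k}\nabla g_l$. If $a=\rho_k-|t|>0$, the points $t'$ used in $\nabla g_l(t)$ satisfy $\rho_l-|t'|\ge a+C_3(k-l)|\hbar|$. Comparing the sums with integrals, we get
\[
\|\gamma_k-\gamma_0\|\le\frac{2C_1C_2}{C_3}\le\frac{r^2}2,\qquad
\|\partial_t(\gamma_k-\gamma_0)\|\le\frac{6C_1C_2}{C_3}a^{-1/2}\le\frac{C_2}2a^{-1/2}.
\]
This proves \eqref{CK}.

By \eqref{darboux}, $b_{u_1}\cdots b_{u_k}e^{S_k(t_0)/\hbar}$ is a linear combination of $\psi_0,\dots,\psi_k$. Taking every $u_l$ equal to $z\in X^-$ gives combinations vanishing at $z$ to each of the exact orders $0,\dots,n-1$. This proves (i).

For general points and $k=n-1$ we obtain a combination
\begin{equation}\label{comb}
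f=b_{u_1}\cdots b_{u_{n-1}}\exp\big(\hbar^{-1}S(0,\cdot,0)+\mathcal G\big),\qquad\|\mathcal G\|\le Cn .
\end{equation}
The function $\mathcal G$ is holomorphic in the $u_l$ and in $|\hbar|<c/n$, and
\begin{equation}\label{G0}
\mathcal G|_{\hbar=0}=\partial_\hbar S(0,\cdot,0)+\sum_l\big(\mathcal L_{u_l}(\sigma)-\tfrac12\eta\sigma\big).
\end{equation}

\emph{Step 2: the model.} The classical Pad\'e approximants of the exponential are given by the monic Laguerre polynomials $\mathsf A(\zeta)=p!\,L_p^{(-n)}(-\zeta)$ and $\mathsf B(\zeta)=(-1)^qq!\,L_q^{(-n)}(\zeta)$. They satisfy
\[
\mathcal M(\zeta):=e^\zeta\frac{\mathsf A(\zeta)}{\mathsf B(\zeta)}=(-1)^pF_{n,j}+O(\zeta^n).
\]
Comparing degrees gives $\mathcal M'=e^\zeta\zeta^{n-1}/\mathsf B^2$, and hence
\begin{equation}\label{whit}
-\tfrac12\mathcal S(\mathcal M)=\frac14+\frac j{2\zeta}+\frac{n^2-1}{4\zeta^2}.
\end{equation}
By the Laguerre recurrence, the zeros of $\mathsf A$ and $\mathsf B$ are, up to sign, eigenvalues of tridiagonal matrices with entries $2k+1-n$ and $\sqrt{k(k-n)}$, where $0\le k<n$. By Gershgorin's theorem they have modulus at most $2n$.

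\emph{Step 3: matching with the model.} Let $\chi$ be holomorphic on $|x|<4r$ with $\sup|\chi|<r^2$, and put $\xi=\Omega+\chi-\Omega(z)-\chi(z)$. For $|u|\le2r$, the divided difference $\xi[x,u]=(\xi(x)-\xi(u))/(x-u)$ equals $\Omega'(0)+O(r)$. If $r$ and then $c$ are small, Rouch\'e's theorem shows that $\xi$ takes each value of modulus at most $2n|\hbar|$ exactly once in $|u|<2r$.

Let $u_1,\dots,u_p\in X^+$ be the preimages under $\xi$ of $\hbar$ times the zeros of $\mathsf A$. Define $u_{p+1},\dots,u_{n-1}\in X^-$ in the same way from $\mathsf B$. With $\mathcal G=(\mathcal G^+,\mathcal G^-)$ from \eqref{comb}, put
\[
\mathcal T\chi=\hbar\Big(\mathcal G^+-\mathcal G^--\sum_{l\le p}\log\xi[\,\cdot\,,u_l]+\sum_{l>p}\log\xi[\,\cdot\,,u_l]\Big).
\]
This map is holomorphic in $(\chi,z,\hbar)$ and bounded by $Cn|\hbar|$. For small $c$, Cauchy's estimate shows that it is a contraction of the ball $\sup|\chi|\le r^2/2$. Its fixed point is holomorphic in $(z,\hbar)$ and satisfies $\sup|\chi|\le Cn|\hbar|$.

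For this $\chi$, the combination \eqref{comb} obeys the exact identity
\[
\frac{f^+}{f^-}=\hbar^je^{(\Omega(z)+\chi(z))/\hbar}\,\mathcal M(\xi/\hbar).
\]
So $f^+-s_jf^-=O((x-z)^n)$, where $s_j=(-1)^pF_{n,j}\hbar^je^{(\Omega(z)+\chi(z))/\hbar}$. By \eqref{whit}, the residue in (iii) equals $\frac{j\xi'(z)}{2\hbar}+\frac{n^2-1}4\frac{\xi''(z)}{\xi'(z)}$, which has the stated form.

The function $\chi(z)/\hbar$ is holomorphic and bounded by $Cn$ for $|\hbar|<c/n$. At $\hbar=0$ every $u_l$ equals $z$, and by \eqref{G0} the exponential of this function is then
\[
e^{\Omega_1}\Big(-\frac{\sigma_+'}{\Omega'\Delta}\Big)^p\Big(\frac{\Omega'\Delta}{\sigma_-'}\Big)^q .
\]
Schwarz's lemma now gives \eqref{sj} with $|R_j|\le Cn^2|\hbar|$.

\emph{Step 4: the product.} The left side of \eqref{fact} is a polynomial in $s$ with leading term $(-s)^n\Wr(\psi_l^-)(z)$, and it vanishes at each $s_j$. For sufficiently small $\hbar$ the $s_j$ are distinct, because $s_je^{-\Omega/\hbar}$ has exact order $\hbar^j$. So \eqref{fact} holds for these $\hbar$, and by analytic continuation for all $0<|\hbar|<c/n$.
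\end{proof}

\subsection{The quantisation condition for Hermite functions}\label{sub:herm}
For any admissible potential put
\[
\cN(z)=N\int_{-1}^z\varrho-\frac N2,\qquad Y_j=\frac{j\log\Lambda-\log F_{n,j}}{2\pi},\qquad d(z)=1-|\Re z|,\qquad\e(z)=\frac n{E\,d(z)^{3/2}} .
\]
Thus $\cN(x_k)=k$ and $Y_j=\cN'y_j$. For a small constant $\e_0$, let $\mathcal R$ be the convex region where $|\Im z|<d(z)$ and $\e(z)<\e_0$.

For $j>0$ we have $(p/e)^j\le p!/q!\le p^j$. Hence $\log F_{n,j}=j\log n+O(|j|)$ for all $j$, and so
\begin{equation}\label{sizes}
|\cN'|\asymp\frac n{\e d},\qquad|Y_j|\le Cn\log\frac1\e,\qquad|Y_j'|\le\frac{Cn}d .
\end{equation}
These bounds hold on $\mathcal R$ in the Gaussian case. In general they hold on the part of $\mathcal R$ in a fixed neighbourhood of $[-1,1]$.

\begin{lem}\label{lem:herm}
Let $V=2x^2$, and let $\e_0$ and then $n/m$ be small enough.
\begin{enumerate}
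\item[(i)] There are holomorphic functions $R_j$ on $\mathcal R$, with $|R_j|+d|R_j'|\le Cn\e$ and $R_{-j}(-z)=-R_j(z)$, such that $z\in\mathcal R$ is a root exactly when
\[
\Phi_j(z):=\cN(z)-iY_j(z)+\frac i{2\pi}R_j(z)\in\frac{m+1}2+\mathbb Z
\]
for some $j\in J_n$. This $j$ is unique, and
\begin{equation}\label{beta}
\beta=ij\sqrt{1-z^2}+O\big(n^2/(Ed)\big).
\end{equation}
\item[(ii)] Every root outside $\mathcal R$ lies within $C(n/E)^{2/3}$ of $1$ or $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t=(2k+1)/E$, the function $e^{-Ex^2/2}p_k$ solves $\phi''=E^2(x^2-t)\phi$. The degrees $k=m+l$ correspond to $t=1+(l-\frac{n-1}2)/N$.

We use the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{O} for complex $t$ near $1$, in the variable $y=x/\sqrt t$. Let $\xi=\int_1^y\sqrt{s^2-1}\,ds$, with either branch. Suppose $\Re(t\xi)$ increases to infinity along a path starting at $y$. Then the recessive solution equals $(y^2-1)^{-1/4}e^{-Et\xi}$ up to a relative error $O(\mathcal V/E)$, provided this is small, where
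\[
\mathcal V=\int\frac{|3y^2+2|}{|y^2-1|^{5/2}}\,|dy|
\]
is taken along the path. This solution is holomorphic in $t$.

(i) In the strip $|\Re y|<1$ we have $|\arg\sqrt{1-y^2}|<\pi/4$. So vertical rays are allowed paths, and they give $\mathcal V=O(d^{-3/2})$. With $\vartheta(t,x)=\int_x^{\sqrt t}\sqrt{t-s^2}\,ds$, we obtain solutions recessive at $\mp i\infty$:
\[
\phi_\pm=(t-x^2)^{-1/4}\exp\big(\pm i(E\vartheta-\tfrac\pi4)+e_\pm\big),\qquad e_\pm=O\big(E^{-1}d^{-3/2}\big).
\]
They satisfy
\begin{equation}\label{refl}
e_+(t,x)=e_-(t,-x),\qquad\vartheta(t,-x)=\tfrac12\pi t-\vartheta(t,x).
\end{equation}
For $Et=2k+1$, the sum $\phi_++\phi_-$ therefore has parity $(-1)^k$, so it is a non-zero multiple of $e^{-Ex^2/2}p_k$.

Take $z_0\in\mathcal R$ with $\Re z_0>-\frac12$. With $d=d(z_0)$ and a small absolute constant $\delta$, put
\begin{equation}\label{chart}
x=z_0+\delta d\,\hat x,\qquad t=1+\delta d\,\hat t,\qquad\eta=d^{1/2},\qquad\hbar_0=(\delta Nd^{3/2})^{-1},
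\end{equation}
and
\[
S^\pm(\hat t,\hat x,\hbar)=\pm\frac{2i\vartheta}{\delta d^{3/2}}-\frac\hbar4\Big(\log\frac{t-x^2}d\pm i\pi\Big)+\hbar^2\frac{e_\pm}{\hbar_0}.
\]
These functions are uniformly bounded on the unit polydisc. At $\hbar=\hbar_0$, the $\psi_l^\pm$ are $d^{1/4}\phi_\pm$ at the degrees $m+l$. With derivatives taken in $\hat x$,
\[
\Omega'=-4i\frac{\sqrt{1-x^2}}{d^{1/2}},\qquad\Delta=2i\frac{\sqrt{1-x^2}}{d^{1/2}},\qquad\sigma_\pm'=\mp\frac{i\delta d^{1/2}}{\sqrt{1-x^2}} .
\]
So Proposition \ref{pro:fact} applies with an absolute $M$, and $n\hbar_0<c$ when $\e_0$ is small. For $\hbar=\lambda\hbar_0$ with $0<|\lambda|\le1$, formula \eqref{sj} reads
\begin{equation}\label{sH}
s_j=i^{-n}F_{n,j}\Big(\frac\lambda{\Lambda(z)}\Big)^j\exp\Big(\frac{2iE\vartheta(1,z)}\lambda+R_j(z,\lambda)\Big),\qquad R_j=O(n\e|\lambda|).
\end{equation}

Apart from the common factor $d^{1/4}$, the functions $\psi_l^\pm$ of $(x,\lambda)$ do not depend on $z_0$. For small $\lambda$ the $s_j$ are distinguished by their sizes, and $R_j(z,0)=0$. Hence the $R_j$ from overlapping charts agree, first for small $\lambda$ and then for all $|\lambda|\le1$.

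By \eqref{refl}, $\psi_l^\pm(-x)=(-1)^la^{\pm1}\psi_l^\mp(x)$ with $a=e^{i\pi(N/\lambda-n/2)}$. The same argument gives $s_{-j}(-z)=a^2/s_j(z)$, that is, $R_{-j}(-z)=-R_j(z)$, for $|\Re z|<\frac12$. We set $\lambda=1$ and use this symmetry to define $R_j$ on the rest of $\mathcal R$. The bound on $R_j'$ is Cauchy's estimate in a chart.

Since $E\vartheta(1,z)=\pi(N/2-\cN)$, formula \eqref{sH} says that $s_j=(-1)^me^{-2\pi i\Phi_j}$. By \eqref{fact} with $s=-1$, the roots are the points where some $s_j$ equals $-1$. The index $j$ is unique because the roots are simple.

At such a root, the functions in Proposition \ref{pro:fact}(iii) satisfy $f^++f^-=e^{-Ex^2/2}f$, where $f\in\mathcal P$ has an $n$-fold zero at $z$. In each half-plane, $e^{Ex^2/2}\hat p_k$ solves the same equation as $e^{-Ex^2/2}p_k$ and decays along the imaginary axis. So Plemelj's formula is the splitting into $\phi_\pm$, and $\F^+=-2\pi if^-/(f^++f^-)$. Thus $\F$ and $f^+/f^-$ have the same Schwarzian derivative. Comparing residues gives $-E\beta=-ijE\sqrt{1-z^2}+O(n^2/d)$, which is \eqref{beta}. The reflection $(z,\beta,j)\mapsto(-z,-\beta,-j)$ covers $\Re z\le-\frac12$.

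(ii) All roots are at distance $o(1)$ from $[-1,1]$, and their set is symmetric in both axes. It suffices to exclude a point $z_0$ with $0\le\arg(z_0-1)\le\frac{3\pi}4$ and with $d:=|z_0-1|$ small but larger than $C(n/E)^{2/3}$.

Use the chart \eqref{chart} with this $d$. In the chart, $|\xi|\asymp d^{3/2}$ and $-\frac\pi8\le\arg\xi\le\frac{7\pi}6$. The first quadrant of the $y$-plane is mapped onto the upper half of the $\xi$-plane together with the half-strip $\Re\xi<0$, $-\frac\pi4<\Im\xi\le0$. So the ray $\xi+se^{i\pi/3}$, $s\ge0$, is an allowed path in $\Re y>0$. It stays at distance at least $|\xi|/2$ from $0$. The integrand of $\mathcal V$ is $O(|\xi|^{-2})|d\xi|$, so $\mathcal V=O(d^{-3/2})$.

Along this ray $\arg y\to\pi/6$, where the Hermite functions are recessive. Define $S^-$ from this single wave as in (i). Then $|\sigma_-'|=\delta d^{1/2}|x^2-1|^{-1/2}\asymp1$. By Proposition \ref{pro:fact}(i), $z_0$ is not a root.
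\end{proof}

\subsection{Labelling and asymptotics of the roots}\label{sub:match}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Simplicity is Corollary \ref{cor:simple}. We mark Gaussian quantities with a superscript $0$. Then $x_k=T(x_k^0)$ and
\begin{equation}\label{edge}
\frac n{\e(x_k)}\asymp\frac n{\e(x_k^0)}\asymp\frac N2-|k|\ge\frac n4 .
\end{equation}
Call $k$ \emph{regular} if $\e(x_k^0)<\e_1$, where $\e_1$ is a constant much smaller than $\e_0$ and depending on $V$. When $k$ is given, we write $d=d(x_k^0)$ and $\e=\e(x_k^0)$. The right side of \eqref{main} is then comparable to $d\e^2$.

\emph{Gaussian roots with regular index.} On $\mathcal R$ we have $\Phi_j'=(\cN^0)'(1+O(\e))$ and $|\arg(\cN^0)'|<\pi/4$. Thus $\Re\Phi_j'>0$, and $\Phi_j$ is injective on the convex set $\mathcal R$.

Let $k$ be regular. On the disc $|z-x_k^0|\le d/3$, the bounds \eqref{sizes} give
\[
|\cN^0-k|\ge\frac{cn}{\e d}|z-x_k^0|,\qquad|\Phi_j-\cN^0|\le Cn\log\frac1\e .
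\]
By Rouch\'e's theorem, $\Phi_j=k$ has a solution
\[
z_{j,k}^0=x_k^0+O\big(d\e\log(1/\e)\big).
\]
By Lemma \ref{lem:herm} these points are distinct roots, and $z_{-j,-k}^0=-z_{j,k}^0$.

\emph{The remaining Gaussian roots.} Let $z\in\mathcal R$ be a root with $\Re z\ge0$ and $\Phi_j(z)=k$. Along the segment from $z$ to $1$, the form $\sqrt{1-s^2}\,ds$ has argument at most $3\pi/8$ in modulus. Hence $0\le\Re\cN^0(z)\le N/2-cn/\e(z)$. By \eqref{sizes},
\[
|k|\le\frac N2-\frac{cn}{\e(z)}+Cn\log\frac1{\e(z)} .
\]
If $\e(z)$ is below a suitable constant, it follows that $2k\in J_m$ and that $k$ is regular. Then $z=z_{j,k}^0$ by injectivity. The case $\Re z<0$ follows by symmetry.

Together with Lemma \ref{lem:herm}(ii), this shows that every unlabelled root is within $C(n/E)^{2/3}$ of $\pm1$. The unlabelled roots form a set symmetric under $z\mapsto-z$, and there are as many of them as unused pairs $(j,k)$. Give the unused pairs with $k>0$ to those near $1$, in any order, and the other pairs to those near $-1$.

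\emph{Transport.} Let $z=z_{j,k}$ be the image of $\al=z_{j,k}^0$ under the bijection of Theorem \ref{thm:transport}. If $k$ is not regular, then $\e\asymp1$ and $d\asymp(n/E)^{2/3}$ by \eqref{edge}. Since $z=T(\al)+O(n/E)$, we have $z-x_k=O(d)$. Both $y_j(x_k)$ and the correction term are also $O(d)$, so \eqref{main} holds.

Now let $k$ be regular. By Theorem \ref{thm:transport}, \eqref{beta} and $L(\al)=O(d)$,
\[
z-T(\al)=\frac{ijT'(\al)L(\al)}{2E\sqrt{1-\al^2}}+O(\e^2d^2)=O(\e d^2).
\]
The definitions give $\cN\circ T=\cN^0$ and $\Lambda\circ T=e^L\Lambda^0$. Hence
\[
\cN(z)=\cN^0(\al)+\frac{ijL(\al)}{2\pi}+O(n\e),\qquad Y_j(z)=Y_j^0(\al)+\frac{jL(\al)}{2\pi}+O(n\e).
\]
The terms with $L$ cancel in $\cN-iY_j$, and we obtain
\begin{equation}\label{quant}
\cN(z)-iY_j(z)=k+O(n\e).
\end{equation}

\emph{Solving \eqref{quant}.} Put $u=z-x_k$, so that $u=O(d\e\log(1/\e))$. Taylor's formula at $x_k$, with \eqref{sizes} and Cauchy's estimates, gives
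\[
\cN'u+\tfrac12\cN''u^2=iY_j+iY_j'u+O(n\e),
\]
because the omitted terms are $O(n\e^2\log^3(1/\e))$. This first yields $u=iy_j+O(d\e^2\log^2(1/\e))$. Substituting back,
\[
u=iy_j+\frac{\cN''}{2\cN'}y_j^2-\frac{Y_j'}{\cN'}y_j+O(d\e^2)=iy_j-\frac{(\varrho y_j^2)'}{2\varrho}+O(d\e^2).
\]
This is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
We have $\varrho y_j^2=(2\pi Y_j)^2/(\pi^2E^2\varrho)$, where
\[
2\pi Y_j=j\log\frac{E(1-x^2)^{3/2}}n+O(|j|),\qquad Y_j'=O\Big(\frac{|j|}{1-x^2}\Big).
\]
By \eqref{edge}, $1-x_k^2\ge c(n/E)^{2/3}$. Differentiating and inserting the result into \eqref{main} gives \eqref{upper} and \eqref{exact}.

For the last claim, choose a smooth non-constant non-decreasing function $\chi$ whose derivative is supported in a compact subinterval of $(-1,1)$ on which $\varrho'\ne0$. The sum
\[
\Sigma=\sum_{j,k}\big(\chi(\Re z_{j,k})-\chi(x_k)\big)
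\]
does not depend on the labelling. Since $\sum_jj^2=n(n^2-1)/3$, formula \eqref{exact} gives $|\Sigma|\ge c\,mn\,\delta_{m,n}$ when $n\ge2$ and $n/m$ is small.

Suppose that some labelling satisfies \eqref{upper} with a constant $c'\le1$. All its displacements are then $o(1)$, so only points $x_k$ near the support of $\chi'$ contribute to $\Sigma$. Hence $|\Sigma|\le Cc'\,mn\,\delta_{m,n}$, which is impossible for small $c'$.
\end{proof}

\section{Concluding remarks}

The lattice of \cite{MR1} is not special to Painlev\'e IV. It describes the roots of $W_{m,n}$ for every admissible potential and all $n\le cm$, and it depends on the potential only through $\varrho$. The underlying reason is Proposition \ref{pro:flow}: the function attached to each root is a conformal copy of a Gaussian Nevanlinna function.

The explicit formula \eqref{main} has two limits. For the $O(n^2)$ roots nearest the edges, it says only that they lie within $O((n/E)^{2/3})$ of $\pm1$; Theorem \ref{thm:transport} locates them more precisely, but in terms of the Gaussian roots. Also, when $n$ is much larger than $\sqrt m$, the bound in \eqref{main} exceeds the spacing, so further terms would be needed to separate neighbouring roots.

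We have not treated several cuts or hard edges. In those cases the winding number of $U'$ changes, and with it the count of critical points in Proposition \ref{pro:crit}.

\begin{thebibliography}{99}

\bibitem{BFG} F. Bekerman, A. Figalli, A. Guionnet, Transport maps for $\beta$-matrix models and universality, \emph{Comm. Math. Phys.} \textbf{338} (2015), 589--619.

\bibitem{BWW} N. Berestycki, C. Webb, M.D. Wong, Random Hermitian matrices and Gaussian multiplicative chaos, \emph{Probab. Theory Related Fields} \textbf{172} (2018), 103--189.

\bibitem{BH} E. Br\'ezin, S. Hikami, Characteristic polynomials of random matrices, \emph{Comm. Math. Phys.} \textbf{214} (2000), 111--135.

\bibitem{B} R. Buckingham, Large-degree asymptotics of rational Painlev\'e-IV functions associated to generalized Hermite polynomials, \emph{Int. Math. Res. Not.} (2020), 5534--5577.

\bibitem{BM} R. Buckingham, P.D. Miller, Large-degree asymptotics of rational Painlev\'e-IV solutions by the isomonodromy method, \emph{Constr. Approx.} \textbf{56} (2022), 233--443.

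\bibitem{C} P.A. Clarkson, The fourth Painlev\'e equation and associated special polynomials, \emph{J. Math. Phys.} \textbf{44} (2003), 5350--5374.

\bibitem{EM} N.M. Ercolani, K.D.T-R McLaughlin, Asymptotics of the partition function for random matrices via Riemann--Hilbert techniques and applications to graphical enumeration, \emph{Int. Math. Res. Not.} (2003), 755--820.

\bibitem{FHV} G. Felder, A.D. Hemery, A.P. Veselov, Zeros of Wronskians of Hermite polynomials and Young diagrams, \emph{Phys. D} \textbf{241} (2012), 2131--2137.

\bibitem{KS} S. Karlin, G. Szeg\H{o}, On certain determinants whose elements are orthogonal polynomials, \emph{J. Analyse Math.} \textbf{8} (1960/61), 1--157.

\bibitem{MR1} D. Masoero, P. Roffelsen, Poles of Painlev\'e IV rationals and their distribution, \emph{SIGMA} \textbf{14} (2018), 002, arXiv:1707.05222.

\bibitem{MR2} D. Masoero, P. Roffelsen, Roots of generalised Hermite polynomials when both parameters are large, \emph{Nonlinearity} \textbf{34} (2021), 1663, arXiv:1907.08552.

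\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces, \emph{Int. Math. Res. Not.} (1998), 463--487.

\bibitem{Ni} T. Nishida, A note on a theorem of Nirenberg, \emph{J. Differential Geom.} \textbf{12} (1977), 629--633.

\bibitem{NY} M. Noumi, Y. Yamada, Symmetries in the fourth Painlev\'e equation and Okamoto polynomials, \emph{Nagoya Math. J.} \textbf{153} (1999), 53--86.

\bibitem{O} F.W.J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{S} M. Shcherbina, Change of variables as a method to study general $\beta$-models: bulk universality, \emph{J. Math. Phys.} \textbf{55} (2014), 043504.

\bibitem{T1} X. Tolsa, $L^2$-boundedness of the Cauchy integral operator for continuous measures, \emph{Duke Math. J.} \textbf{98} (1999), 269--304.

\bibitem{T2} X. Tolsa, Painlev\'e's problem and the semiadditivity of analytic capacity, \emph{Acta Math.} \textbf{190} (2003), 105--149.

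\end{thebibliography}

\end{document}
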